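\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,boxedminipage}
\newtheorem{observation}{Observation}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\Center}{\textsc{$(k,r)$-Center}}
\newcommand{\Scat}{\textsc{Scattered Set}}
\newcommand{\BC}{\textsc{Ball Cover}}
\newcommand{\BP}{\textsc{Ball Packing}}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\medskip}

\begin{document}

\title{Kernels Polynomial in the Radius for Covering and Packing in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study two facility location problems whose input is a graph and two integers $k$ and~$r$. In \Center\ the task is to choose at most $k$ vertices so that every vertex is within distance~$r$ of a chosen one. In \Scat\ it is to choose $k$ vertices at pairwise distance more than~$r$. For each fixed~$r$ both problems have linear kernels on planar graphs, but the known size bounds grow at least exponentially with~$r$. We prove that both have polynomial kernels when parameterized by $k+r$, on planar graphs and on $K_h$-minor-free graphs for every fixed $h\geq 5$. On planar graphs our kernels have $\poly(r)\cdot k$ vertices. On $K_h$-minor-free graphs we obtain this bound for \Scat\ and for the generalization of \Center\ with prescribed candidate centres and clients. On subcubic graphs, \Center\ has no polynomial kernel in $k+r$ unless ${\sf NP}\subseteq{\sf coNP}/\poly$.
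\end{abstract}

\section{Introduction}

Covering and packing problems for balls are the basic models of facility location in a network. One is given a graph~$G$, a number~$k$ of facilities and a radius~$r$. If every vertex must be within distance~$r$ of a facility, then we have the \Center\ problem, also called \textsc{Distance-$r$ Dominating Set}. If the facilities must be at pairwise distance more than~$r$, then we have the \Scat\ problem, also called \textsc{Distance-$r$ Independent Set}. For $r=1$ these are \textsc{Dominating Set} and \textsc{Independent Set}.

Much of the theory of kernelization on sparse graphs was developed around these problems. Alber, Fellows and Niedermeier~\cite{AFN} gave a linear kernel for \textsc{Dominating Set} on planar graphs. For every \emph{fixed}~$r$, linear kernels for both problems were obtained by Bodlaender et al.~\cite{Meta} on graphs of bounded genus and by Fomin et al.~\cite{FLST} on apex-minor-free graphs. Garnero et al.~\cite{GPST} made the constants explicit. Linear and almost linear kernels, in part with annotations, are also known for classes of bounded expansion~\cite{Drange,ER} and for nowhere dense classes~\cite{Eick,PS}. In all of these results for general~$r$, the dependence on~$r$ is either unspecified or at least exponential.

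A more recent line of work shows that several tools behind these kernels are polynomial in~$r$ when a minor is excluded. Van den Heuvel et al.~\cite{HOQRS} proved this for weak colouring numbers. Joret and Rambaud~\cite{JR}, confirming a conjecture of Soko{\l}owski~\cite{Sok}, proved it for neighbourhood complexity. This raises the question whether the kernels themselves can be polynomial in both $k$ and~$r$. To the best of our knowledge, this was open even for planar graphs.

There are known obstacles. Soko{\l}owski~\cite{Sok} found half graphs of order $2^{\lceil r/2\rceil}$ in $r$-th powers of planar graphs. Kluk et al.~\cite{Kluk} studied $\varepsilon$-coresets, that is, small sets of clients that represent all clients with respect to every choice of $k$ centres; here $1/\varepsilon$ plays the role of~$r$. They proved that planar metrics have coresets of size polynomial in $1/\varepsilon$ for each \emph{fixed}~$k$. However, they also proved that exponential size is necessary in planar metrics when $k$ is about $1/\varepsilon$, and in $K_5$-minor-free metrics already when $k=1$.

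We answer the question positively. It is convenient to work with the following more general problems.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\BC\\
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & A graph $G$, sets $Y,Z\subseteq V(G)$ and positive integers $k,r$.\\
\textit{Question:} & Is there a set $S\subseteq Y$ with $|S|\leq k$ such that every vertex of~$Z$ is within distance~$r$ of~$S$?
\end{tabular}
\end{boxedminipage}
\end{center}
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\BP\\
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & A graph $G$, a set $Z\subseteq V(G)$ and positive integers $k,r$.\\
\textit{Question:} & Is there a set $S\subseteq Z$ with $|S|\geq k$ whose vertices are at pairwise distance more than~$2r$?
\end{tabular}
\end{boxedminipage}
\end{center}
\Center\ is the case $Y=Z=V(G)$ of the first problem. \Scat\ reduces to the second: subdivide each edge once and let $Z$ consist of the original vertices.

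\medskip\noindent
{\bf Our Results.}
For every fixed~$h$, both \BC\ and \BP\ have kernels with $\poly(r)\cdot k$ vertices on $K_h$-minor-free graphs (Theorems~\ref{thm:cover} and~\ref{thm:pack}). The radius is part of the input, and the algorithms are deterministic. We deduce that \Center\ and \Scat\ have polynomial kernels in $k+r$ on these graphs, and kernels with $\poly(r)\cdot k$ vertices on planar graphs (Theorem~\ref{thm:plain}).

It follows that both problems can be solved on planar graphs in time $(k+r)^{O(\sqrt{k})}+n^{O(1)}$. For \Center, the previous bounds were $2^{O(r\log (r+1)\sqrt{k})}n^{O(1)}$ by Demaine et al.~\cite{DFHT} and $n^{O(\sqrt{k})}$ by Marx and Pilipczuk~\cite{MP}. We also show that, among classes closed under topological minors, excluding a minor is the exact limit for polynomial compression of \Center, unless ${\sf NP}\subseteq{\sf coNP}/\poly$ (Theorem~\ref{thm:lower}).

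Our starting point is the method that Dabrowski et al.~\cite{DGHPT} used for editing to a planar graph of given degrees. They compute a protrusion decomposition but do not replace the protrusions. Instead, they solve each protrusion under each of polynomially many boundary conditions and mark the solutions found. An exchange argument shows that some optimal solution is entirely marked, and the unmarked part is then shrunk. (A related marking step appears in~\cite{Meta}.)

In~\cite{DGHPT} the boundaries have constant size. Ours grow with~$r$, and so the number of boundary conditions is exponential. The new ingredient is Lemma~\ref{lem:split}. It cuts a protrusion into polynomially many parts such that, within one part, any union of balls coming from outside the protrusion agrees with a union of fewer than~$h$ of them. After three nested applications of this lemma, only polynomially many boundary conditions can arise from an optimal solution. We only ever need to represent optimal solutions, which is why the lower bounds of~\cite{Kluk} do not apply.

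\section{Preliminaries}

Graphs are finite, simple and unweighted. We write $\dist_G(u,v)$ for the distance between $u$ and $v$ in~$G$, and $N^\rho_G[S]$ for the set of vertices within distance~$\rho$ of a vertex or set~$S$. We say that $S$ \emph{$\rho$-dominates} $Z$ if $Z\subseteq N_G^\rho[S]$. Let $N_G[S]=N^1_G[S]$ and $N_G(S)=N_G[S]\setminus S$, and let $\partial_G(S)$ be the set of vertices of~$S$ with a neighbour outside~$S$. When the subscript is omitted, these notions refer to the whole graph~$G$. We use the standard notions of minor, tree decomposition and treewidth~$\tw$.

Throughout, $h\geq 5$ is fixed. Hidden constants, including the exponents of running times, depend only on~$h$, and $\poly(r)$ denotes a quantity bounded by $(r+1)^{O(1)}$. We may assume that $r$ is at most the number~$n$ of vertices of the input graph.

\medskip\noindent
{\bf Profiles.}
The \emph{profile} of a vertex or set~$S$ on $B\subseteq V(G)$ is the function that maps each $b\in B$ to $\min\{\dist(S,b),2r+1\}$. Every path that leaves a set~$P$ meets $N(P)$, and this gives the following.

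\begin{observation}\label{obs:profile}
If $S\subseteq P$ and $S'\subseteq V(G)\setminus P$, then $\min\{\dist(S,S'),2r+1\}$ is determined by the profiles of $S$ and~$S'$ on $N(P)$.
\end{observation}

The next bound is derived in~\cite{JR} from the fact that balls in $K_h$-minor-free graphs have VC-dimension at most $h-1$~\cite{BT}.

\begin{lemma}[\cite{BT,JR}]\label{lem:profiles}
The vertices of a $K_h$-minor-free graph have at most $((2r+1)|B|)^{h-1}+1$ distinct profiles on any set~$B$.
\end{lemma}

The profile of a non-empty set is the pointwise minimum of the profiles of its vertices. Hence, if $|B|\leq\poly(r)$, then the sets of size $O(1)$ have only $\poly(r)$ profiles on~$B$.

Given a linear order of $V(G)$, let $\WR[v]$ be the set of vertices~$u$ such that $u$ is the smallest vertex of some $u$--$v$ path of length at most~$2r$. In particular, $v\in\WR[v]$. The order in the following lemma is built in~\cite{HOQRS} by a greedy shortest path construction, which takes polynomial time.

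\begin{lemma}[\cite{HOQRS}]\label{lem:wcol}
Every $K_h$-minor-free graph has a linear order such that $|\WR[v]|\leq \omega$ for all~$v$, where $\omega=2(h-3)(2r+1)^{h-1}$.
\end{lemma}

\noindent
{\bf Treewidth and protrusion decompositions.}
For a graph of treewidth at most $\tau\geq 2$, a tree decomposition of width $O(\tau\log\tau)$ can be found in time polynomial in the size of the graph, whatever the value of~$\tau$~\cite{Amir}. We also need the following consequence of two known theorems.

\begin{lemma}\label{lem:tw}
There are positive integers $a$ and~$c$, depending only on~$h$, with the following property. Let $F$ be $K_h$-minor-free and let $\rho,m\geq 1$. If, for every $A\subseteq V(F)$ with $|A|\leq a$, the graph $F-A$ is $\rho$-dominated by at most $m$ of its vertices, then $\tw(F)\leq c\rho\sqrt{m}$.
\end{lemma}

\begin{proof}
The \emph{torso} of a bag is the subgraph it induces, with its intersection with each neighbouring bag turned into a clique. Grohe~\cite{Grohe} proved that there are constants $a$ and~$\lambda$ such that $F$ has a tree decomposition with the following property. Each torso~$F'$ has a set~$A$ of at most~$a$ vertices such that, in every minor of $F'-A$, balls of radius~$j$ induce subgraphs of treewidth at most~$\lambda j$. In particular, $F'-A$ excludes a fixed apex graph as a minor, namely a large grid plus a universal vertex.

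Distances in $F'-A$ are at most the corresponding distances in $F-A$. Hence $F'-A$ has no $m+1$ vertices at pairwise distance more than~$2\rho$, and neither has any contraction of one of its components. Fomin, Golovach and Thilikos~\cite{FGT} proved that a connected graph of treewidth~$\tau$ that excludes a fixed apex graph can be contracted to~$\Gamma_\ell$ with $\ell=\Omega(\tau)$. Here $\Gamma_\ell$ is a triangulated $\ell\times\ell$ grid with one corner joined to the whole perimeter. Once $\ell$ exceeds a constant multiple of~$\rho$, it has $\Omega(\ell^2/\rho^2)$ vertices at pairwise distance more than~$2\rho$. Thus $\tw(F')\leq a+O(\rho\sqrt m)$. Finally, $\tw(F)$ is at most the largest treewidth of a torso.\qed
\end{proof}

From now on, $a$ and~$c$ denote these constants. An \emph{$(s,s')$-protrusion decomposition} of~$G$ is a partition $R_0,\ldots,R_p$ of $V(G)$ such that
\begin{enumerate}[(i)]
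\item $p\leq s$ and $|R_0|\leq s$, and
\item for $i\geq 1$ we have $N(R_i)\subseteq R_0$, $|N(R_i)|\leq s'$ and $\tw(G[N[R_i]])\leq s'$.
\end{enumerate}

\noindent
{\bf Coresets.}
Kluk et al.~\cite{Kluk} proved that, for every fixed~$g$ and every $0<\varepsilon<1$, each set~$U$ in a planar metric has a subset~$U^\circ$ of size polynomial in $1/\varepsilon$ such that
\[\max_{u\in U^\circ}\dist(u,S)\geq(1-\varepsilon)\max_{u\in U}\dist(u,S)\]
for all sets~$S$ of at most~$g$ vertices. We use this only for Theorem~\ref{thm:plain}(ii), in the following form.

\begin{lemma}\label{lem:coreset}
Given a planar graph~$G$ and $U\subseteq V(G)$, we can find in polynomial time a set $U^\circ\subseteq U$ of size $\poly(r)$ such that every set of at most~$8$ vertices that $r$-dominates~$U^\circ$ also $r$-dominates~$U$.
\end{lemma}

\begin{proof}
For existence, join the components of~$G$ by long paths and take $g=8$ and $\varepsilon=1/(r+2)$. The requirement is that $U^\circ$ meets every non-empty set $U\setminus N^r[S]$ with $|S|\leq 8$. These polynomially many sets form a system of bounded VC-dimension, because balls do. If such a system has a hitting set of size at most $\tau\geq2$, then one of size $O(\tau\log\tau)$ can be found in polynomial time~\cite{BG}.\qed
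\end{proof}

\noindent
{\bf Parameterized complexity.}
A \emph{polynomial compression} of a parameterized problem is a polynomial-time algorithm that turns each instance into an equivalent instance of some fixed problem, of size polynomial in the parameter. It is a \emph{polynomial kernel} if the target is the original problem, on the same graph class. An algorithm that has solved the instance outputs a trivial equivalent one.

\section{The Polynomial Kernels}

In this section $G$ is $K_h$-minor-free. To treat both problems together, we put $Y=V(G)$ for \BP. A \emph{solution} for \BC\ is a subset of~$Y$ that $r$-dominates~$Z$. A \emph{solution} for \BP\ is a subset of~$Z$ whose vertices are at pairwise distance more than~$2r$, or equivalently, have pairwise disjoint balls of radius~$r$. A solution is \emph{optimal} if it is smallest or largest, respectively. A reduction rule is \emph{safe} if it preserves the size of an optimal solution.

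We begin with an approximation, which is a variant of the greedy algorithm of Dvo\v{r}\'ak~\cite{Dvorak}.

\begin{lemma}\label{lem:approx}
For either problem, we can in polynomial time solve the instance or find a non-empty set $D\subseteq Y$ that $r$-dominates~$Z$ and has size at most $\omega(\omega+1)k$.
\end{lemma}

\begin{proof}
We may assume that $Z\neq\emptyset$ and that $Y$ $r$-dominates~$Z$, since the answer is clear otherwise. Take the order of Lemma~\ref{lem:wcol}, and for each vertex~$u$ fix a vertex $y(u)\in Y$ nearest to~$u$. Start with $D=\emptyset$ and an empty list~$L$. While some $z\in Z$ is not $r$-dominated by~$D$, append $z$ to~$L$ and add $y(u)$ to~$D$ for all $u\in\WR[z]$. Each step dominates~$z$, so the process stops, and $|D|\leq\omega|L|$. It suffices to solve the instance when $|L|>(\omega+1)k$.

Let $S$ be a solution for \BC. For $z\in L$, choose a path of length at most~$r$ from~$z$ to some $s\in S$, and let $u_z$ be its smallest vertex. Then $u_z\in\WR[z]\cap\WR[s]$, and $y(u_z)$ $r$-dominates~$z$ because it is at least as close to~$u_z$ as $s$ is. If $u_z=u_{z'}$ and $z$ precedes~$z'$ in~$L$, then $z'$ was already dominated when it was chosen, which is impossible. So $|L|\leq\omega|S|$, and we may answer no.

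For \BP\ we have $y(u)=u$. Suppose that $z$ precedes~$z'$ in~$L$ and $\dist(z,z')\leq 2r$. The smallest vertex~$u$ of a shortest $z$--$z'$ path lies in $\WR[z]\cap\WR[z']$. It was in~$D$ when $z'$ was chosen, so $\dist(u,z')>r$ and hence $\dist(u,z)<r$. For a given~$u$, at most one $z\in L$ satisfies both $u\in\WR[z]$ and $\dist(u,z)\leq r$, since the first such~$z$ puts $u$ into~$D$. Thus each $z'\in L$ has at most~$\omega$ predecessors within distance~$2r$. Greedy colouring partitions $L$ into $\omega+1$ solutions, and we may answer yes.\qed
\end{proof}

Let $q=(2r+2)^a$, which bounds the number of profiles on a set of size at most~$a$, and let
\[m=(a+q)(1+2ar)+(2a+1)q.\]
An instance, given with a set~$D$ as in Lemma~\ref{lem:approx}, is \emph{normalized} if the following holds: for every $A\subseteq V(G)$ with $|A|\leq a$, there is a set $M_A\subseteq V(G)\setminus A$ of size at most~$m$ such that every vertex of $G-A$ is within distance~$12r$ of $(D\setminus A)\cup M_A$ in $G-A$. The first rule in the next proof follows the irrelevant vertex arguments of~\cite{Drange,PS}.

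\begin{lemma}\label{lem:normal}
For either problem, we can in polynomial time solve the instance or compute an equivalent normalized instance on an induced subgraph, with the same $k$ and~$r$. If $Y=V(G)$ holds initially, then it also holds afterwards.
\end{lemma}

\begin{proof}
Compute $D$ by Lemma~\ref{lem:approx}. We use two rules, in which $A$ ranges over the vertex sets of size at most~$a$.

\begin{quote}
{\bf $Z$-reduction rule.} Suppose that $z_0,\ldots,z_{2a+1}\in Z\setminus A$ have the same profile on~$A$, and that in $G-A$ they are at distance more than~$4r$ from each other and more than~$3r$ from $D\setminus A$. Then remove $z_0$ from~$Z$.
\end{quote}

First consider \BC. Let $S$ be an optimal solution of the new instance, and suppose that it does not $r$-dominate~$z_0$. For $i\geq1$, choose $s_i\in S$ within distance~$r$ of~$z_i$. A shortest $s_i$--$z_i$ path avoids~$A$, as otherwise $s_i$ would $r$-dominate~$z_0$. Hence the $2a+1$ vertices~$s_i$ are distinct. Remove them and, for each $x\in A$, add a vertex of the original set~$S$ nearest to~$x$ and a vertex of~$D$ nearest to~$x$. The resulting set is smaller than~$S$.

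We check that it is a solution. Let $z\in Z$ be within distance~$r$ of some~$s_i$. If a shortest $s_i$--$z$ path meets~$A$, then one of the added vertices of~$S$ $r$-dominates~$z$. Otherwise, in $G-A$ the vertex~$z$ is within distance~$2r$ of~$z_i$, and so at distance more than~$r$ from $D\setminus A$. Then a shortest path from~$D$ to~$z$ meets~$A$, and one of the added vertices of~$D$ $r$-dominates~$z$. This contradicts the optimality of~$S$. So $S$ $r$-dominates~$z_0$, and the rule is safe.

Now consider \BP, and let $S$ be a solution that contains~$z_0$. Say that $s\in S\setminus\{z_0\}$ \emph{blocks}~$z_i$ if $\dist(s,z_i)\leq2r$. In this case a shortest $s$--$z_i$ path avoids~$A$, because $\dist(s,z_0)>2r$. Hence $s$ blocks only one~$z_i$, and in $G-A$ it is at distance more than~$r$ from $D\setminus A$. Since $D$ $r$-dominates~$s$, the ball $N^r[s]$ meets~$A$. These balls are disjoint, so at most~$a$ vertices block anything. We can therefore replace $z_0$ by an unblocked~$z_i$ with $i\geq1$, and the rule is safe again.

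For the second rule, choose $Y_A\subseteq Y$ with one vertex for each profile on~$A$ that occurs in~$Y$. Let $H_A$ consist of $A\cup Y_A$ and the vertices of one shortest $u$--$x$ path for all $u\in A\cup Y_A$ and $x\in A$ with $\dist(u,x)\leq 2r$. Then $|H_A|\leq(a+q)(1+2ar)$.

\begin{quote}
{\bf Remote vertex rule.} If $v\notin H_A$ is at distance more than~$4r$ from $(Z\cup D)\setminus A$ in $G-A$, then delete~$v$ from $G$ and from~$Y$.
\end{quote}

Call a vertex~$u$ \emph{good} if $u\in A\cup Y_A$ or $\dist_{G-A}(u,v)>2r$. All vertices of $Z\cup D$ are good. We claim that if $u$ is good, $z\in Z$ and $\dist_G(u,z)\leq2r$, then $\dist_{G-v}(u,z)=\dist_G(u,z)$. Take a shortest $u$--$z$ path. If it avoids~$A$, then it avoids~$v$, by the choice of~$v$. Otherwise, let $x$ and~$x'$ be its first and last vertices in~$A$. The subpath from~$x'$ to~$z$ avoids~$v$. If $u\in A\cup Y_A$, then $H_A$ contains a shortest $u$--$x'$ path. If not, then the subpath from~$u$ to~$x$ avoids~$v$, and $H_A$ contains a shortest $x$--$x'$ path. This proves the claim.

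Consequently $D$ still $r$-dominates~$Z$, and the rule is safe for \BP. For \BC, deleting $v$ creates no new solutions. If a solution uses a vertex~$u$ that is not good, then every path of length at most~$r$ from~$u$ to~$Z$ meets~$A$. So $u$ can be replaced by the vertex of~$Y_A$ with the same profile, which is good. Hence the rule is safe for this problem as well.

We apply both rules as long as possible, recomputing the sets~$H_A$ after each step. As $a$ is a constant, this takes polynomial time. Now fix~$A$, and let $M_A$ be a maximal set of vertices of $G-A$ that are at distance more than~$12r$ in $G-A$ from each other and from $D\setminus A$. By maximality, it has the required domination property. The second rule does not apply, so each $v\in M_A\setminus H_A$ is within distance~$4r$ in $G-A$ of some $z_v\in Z$. In $G-A$, the vertices~$z_v$ are at distance more than~$4r$ from each other and more than~$8r$ from $D\setminus A$. The first rule does not apply, so there are at most $(2a+1)q$ of them. Thus $|M_A|\leq m$.\qed
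\end{proof}

We next construct a protrusion decomposition by recursive separation, as in~\cite{FLST}, keeping track of the dependence on~$r$.

\begin{lemma}\label{lem:protr}
For a normalized instance, an $(8|D|,\poly(r))$-protrusion decomposition with $D\subseteq R_0$ can be found in polynomial time.
\end{lemma}

\begin{proof}
A \emph{piece} is a pair $(U,B)$ with $(D\cap U)\cup\partial(U)\subseteq B\subseteq U\subseteq V(G)$ and $B\neq\emptyset$. Let $(U,B)$ be a piece, let $t=|B|$, and let $A\subseteq U$ have size at most~$a$. A path that starts in~$U$ meets~$B$ before it leaves~$U$. Hence $G[U]-A$ is $12r$-dominated by $(B\setminus A)\cup(M_A\cap U)$, and Lemma~\ref{lem:tw} gives $\tw(G[U])\leq12cr\sqrt{t+m}$. We can thus compute a tree decomposition of $G[U]$ with bags of size at most $\beta t^{2/3}$, where $\beta=\poly(r)$ does not depend on the piece.

Start with the piece $(V(G),D)$, and split every piece with $t>(12\beta)^3$ as follows. By the standard balanced separator property of tree decompositions, we can write $U=U_1\cup U_2$, where $X=U_1\cap U_2$ is a bag, no edge joins $U_1\setminus X$ to $U_2\setminus X$, and each $U_j\setminus X$ contains at most $2t/3$ vertices of~$B$. Put $B_j=(B\cap U_j)\cup X$. Then $(U_1,B_1)$ and $(U_2,B_2)$ are pieces, and since $|X|<t/12$,
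\[t/3\leq|B_j|\leq 3t/4\qquad\text{and}\qquad |B_1|+|B_2|\leq t\,(1+2\beta t^{-1/3}).\]
Along a branch of the recursion, the terms $2\beta t^{-1/3}$ sum to at most $\frac16\sum_{j\geq0}(3/4)^{j/3}<2$. Therefore the sets~$B$ of the final pieces have total size at most $e^2|D|<8|D|$.

Let $R_0$ be the union of these sets, and let $R_1,\ldots,R_p$ be the non-empty sets $U\setminus B$ of the final pieces. A vertex that lies in two final pieces has been in a separator~$X$, and so lies in the set~$B$ of every final piece containing it. Hence we have a partition of $V(G)$. For each final piece, $N(U\setminus B)\subseteq B$, and both $|B|$ and $\tw(G[U])$ are at most $\poly(r)$.\qed
\end{proof}

We now come to the main structural step. For $B\subseteq V(G)$, a \emph{$B$-ball} is a set $N^\rho_G[b]$ with $b\in B$ and $0\leq\rho\leq r$. A set $P\subseteq V(G)$ is \emph{$B$-simple} if there are no $B$-balls $C_1,\ldots,C_h$ and vertices $x_1,\ldots,x_h\in P$ such that $x_i\in C_j$ exactly when $i=j$.

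\begin{observation}\label{obs:simple}
Let $P\subseteq R\subseteq V(G)$, where $P$ is $N(R)$-simple.
\begin{enumerate}[(i)]
\item If $S\cap R=\emptyset$, then $N^r[S]\cap P$ is the intersection of~$P$ with a union of at most $h-1$ $N(R)$-balls, and it is $r$-dominated by at most $h-1$ vertices of~$S$.
\item Every $S\subseteq P$ has a subset of size at most $h-1$ that meets every $N(R)$-ball met by~$S$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), consider the balls $N^{r-\dist(s,b)}[b]\subseteq N^r[s]$, where $s\in S$, $b\in N(R)$ and $\dist(s,b)\leq r$. Within~$P$ they cover exactly $N^r[S]\cap P$. In a minimal subfamily with this property, each ball contains a vertex of~$P$ that lies in no other, so there are fewer than~$h$ balls. For (ii), take a minimal subset with the required property. Each of its vertices lies in a ball that avoids the others, so again there are fewer than~$h$.\qed
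\end{proof}

The proof of the next lemma combines an exchange argument for crossing shortest paths, of the kind used in~\cite{BT,CEV}, with the packing and covering argument for tree decompositions from~\cite{RS}.

\begin{lemma}\label{lem:split}
Let $s\geq1$ and let $R\subseteq V(G)$ satisfy $|N(R)|\leq s$ and $\tw(G[R])\leq s$. In polynomial time we can partition $R$ into a set~$X$ and parts $P_1,\ldots,P_\ell$ such that $|X|+\ell\leq(s+r)^{O(1)}$, and every~$P_j$ is $N(R)$-simple and satisfies $N(P_j)\subseteq X\cup N(R)$.
\end{lemma}

\begin{proof}
Let $B=N(R)$. Fix a tuple of $B$-balls $C_i=N^{\rho_i}[b_i]$ for $i=1,\ldots,h$. A vertex is \emph{private} to~$i$ if it lies in~$C_i$ and in no other~$C_j$. An \emph{$i$-path} is a shortest path in~$G$ from~$b_i$ to a vertex private to~$i$.

If $i\neq j$, then every $i$-path is disjoint from every $j$-path. Indeed, suppose that two such paths share a vertex~$u$. By symmetry, assume that $\rho_i-\dist(b_i,u)\geq\rho_j-\dist(b_j,u)$. The last vertex~$x$ of the $j$-path satisfies
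\[\dist(b_i,x)\leq\dist(b_i,u)+\dist(u,x)\leq\dist(b_i,u)+\rho_j-\dist(b_j,u)\leq\rho_i,\]
so it is not private to~$j$, a contradiction.

Call a connected subgraph of $G[R]$ \emph{full} if it contains a vertex private to~$i$ for every~$i$. We claim that there are fewer than $\nu=h(2hr+1)$ pairwise disjoint full subgraphs. Suppose that we have $\nu$ of them. For each such subgraph~$F$ and each~$i$, choose an $i$-path that ends in~$F$. As $b_i\notin R$, the $h$ paths chosen for~$F$ contain at most $hr$ vertices of~$R$. Draw an arc from~$F$ to each other subgraph of the family that these paths meet. All out-degrees are at most~$hr$, so the underlying graph is $2hr$-degenerate. It therefore has an independent set $F_1,\ldots,F_h$.

For all $i$ and~$j$, follow the $i$-path chosen for~$F_j$ from~$b_i$, and stop just before it first enters~$F_j$. Let $J_i$ be the union of the $h$ resulting paths from~$b_i$. Then $J_i$ is connected and has a neighbour in every~$F_j$. By independence, it is disjoint from $F_1,\ldots,F_h$. The subgraphs $J_1,\ldots,J_h$ are pairwise disjoint, because $J_i$ is contained in a union of $i$-paths. So $G$ has $K_{h,h}$, and hence $K_h$, as a minor. This contradiction proves the claim.

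Take a rooted tree decomposition of $G[R]$ with bags of size $(s+1)^{O(1)}$, and repeat the following step while a full subgraph remains. Choose a deepest node~$t$ such that the remaining vertices in the bags of its subtree contain a full subgraph. Add the bag of~$t$ to~$X$, and discard all vertices in the bags of this subtree. The test only requires inspecting connected components. The full subgraphs found are disjoint, so there are fewer than~$\nu$ steps.

Every full subgraph~$F$ meets~$X$. To see this, consider the first step that discards a vertex of~$F$. If $F$ avoided the bag of~$t$, then by connectivity it would lie in the bags of the subtree of one child of~$t$, contrary to the choice of~$t$.

We run this procedure afresh for each of the at most $(s(r+1))^h$ tuples, and let $X$ be the union of the results. Then $|X|\leq(s+r)^{O(1)}$, and every component of $G[R]-X$ is $B$-simple.

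It remains to group the components. Their neighbourhoods lie in $B\cup X$. Each component with at least~$h$ neighbours becomes a part. Since there is no $K_{h,h}$ minor, fewer than~$h$ components are adjacent to all of any $h$ given vertices, so there are at most $h|B\cup X|^h$ such parts. We group the other components by their neighbourhoods, which gives at most $(|B\cup X|+1)^h$ further parts. Such a part~$P$ is also $B$-simple. Otherwise, for some tuple, there would be $h$ disjoint paths from~$B$ to~$P$, all meeting $N(P)$, whereas $|N(P)|<h$.\qed
\end{proof}

Our last lemma shrinks the unmarked part of the graph.

\begin{lemma}\label{lem:shrink}
Let $R_0,\ldots,R_p$ be given by Lemma~\ref{lem:protr}, and let $I\supseteq R_0$ contain at most $\poly(r)$ vertices of each~$R_i$ with $i\geq1$. In polynomial time we can find an induced subgraph~$G'$ with $\poly(r)\cdot k$ vertices that contains~$I$ and preserves all distances of at most~$2r$ between vertices of~$I$.
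\end{lemma}

\begin{proof}
Keep~$I$. For each $i\geq1$ and each pair of vertices of $I\cap N[R_i]$ at distance at most~$2r$ in $G[N[R_i]]$, also keep a shortest path between them in this graph. This adds $\poly(r)$ vertices for each~$i$. Now take a shortest path of length at most~$2r$ between two vertices of~$I$, and cut it at all its vertices in~$I$. Each segment is an edge of $G[I]$ or has its interior in a single~$R_i$. In the latter case it can be replaced by a kept path.\qed
\end{proof}

With these tools we can construct the kernels. The covering problem is the harder one, and we treat it first.

\begin{theorem}\label{thm:cover}
On $K_h$-minor-free graphs, \BC\ has a kernel with $\poly(r)\cdot k$ vertices. Unless the algorithm solves the instance, it outputs an instance on an induced subgraph, with the same $k$ and~$r$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:normal} and~\ref{lem:protr}, we may assume that we have a normalized instance and an $(8|D|,\poly(r))$-protrusion decomposition $R_0,\ldots,R_p$ with $D\subseteq R_0$. We use Lemma~\ref{lem:split} in three rounds.
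\begin{itemize}
\item Split each~$R_i$ with $i\geq1$. Its \emph{first-level parts}~$P$ are $N(R_i)$-simple.
\item Split each~$P$. Its \emph{second-level parts}~$Q$ are $N(P)$-simple.
\item Split each~$Q$. Its \emph{third-level parts}~$T$ are $N(Q)$-simple.
\end{itemize}
In each round the lemma applies with $s=\poly(r)$. Let $X^*$ be the union of~$R_0$ and all sets~$X$ produced. The third-level parts partition $V(G)\setminus X^*$. Each~$R_i$ with $i\geq1$ contains $\poly(r)$ parts and $\poly(r)$ vertices of~$X^*$, and each part has $\poly(r)$ neighbours.

The first two rounds limit the number of centres in a part.

\clm{A}{Let $Z^*\subseteq Z$, and let $S$ be a smallest subset of~$Y$ that $r$-dominates~$Z^*$. Then $|S\cap Q|\leq2h-2$ for every second-level part~$Q$.}

\noindent
Let $Q\subseteq P\subseteq R_i$, where $P$ is a first-level part. As $D\cap R_i=\emptyset$, Observation~\ref{obs:simple}(i) gives a set $D_P\subseteq D$ of size at most $h-1$ that $r$-dominates $Z\cap P$. As $Q$ is $N(P)$-simple, Observation~\ref{obs:simple}(ii) gives a set $S'\subseteq S\cap Q$ of size at most $h-1$ that meets every $N(P)$-ball met by $S\cap Q$.

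Suppose that $z\notin P$ is within distance~$r$ of some $u\in S\cap Q$. A shortest $u$--$z$ path contains a vertex $b\in N(P)$. The ball $N^{r-\dist(b,z)}[b]$ contains~$u$, so it contains a vertex of~$S'$, and this vertex $r$-dominates~$z$. Therefore $(S\setminus Q)\cup S'\cup D_P$ is a subset of~$Y$ that $r$-dominates~$Z^*$. Claim~A follows from the minimality of~$|S|$.

\medskip
The third round limits the number of boundary conditions.

\clm{B}{Let $T$ be a third-level part inside the second-level part~$Q$. In polynomial time we can compute a family~$\mathcal U_T$ of $\poly(r)$ subsets of $Z\cap T$ such that $(Z\cap T)\setminus N^r[S\setminus T]\in\mathcal U_T$ for every $S\subseteq V(G)$ with $|S\cap Q|\leq2h-2$.}

\noindent
Write $S\setminus T$ as the union of $S\setminus Q$ and $S\cap(Q\setminus T)$. The first set may be large. However, $T$ is $N(Q)$-simple, so by Observation~\ref{obs:simple}(i) the set $N^r[S\setminus Q]\cap T$ is determined by at most $h-1$ of the at most $(r+1)|N(Q)|$ $N(Q)$-balls. The second set has at most $2h-2$ vertices. By Observation~\ref{obs:profile}, the vertices of~$T$ that it $r$-dominates are determined by its profile on $N(T)$, for which there are $\poly(r)$ possibilities by Lemma~\ref{lem:profiles}. Listing all combinations proves Claim~B.

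\medskip
We now mark partial solutions. Consider each third-level part~$T$, each $U\in\mathcal U_T$, and each profile~$\pi$ on $N(T)$ of a set of at most $2h-2$ vertices. By exhaustive search, find a smallest set $S_{T,U,\pi}\subseteq Y\cap T$ of size at most $2h-2$ that has profile~$\pi$ and $r$-dominates~$U$, if there is one. Let $W$ be the union of $Y\cap X^*$ and all sets found. Then $|W\cap R_i|\leq\poly(r)$ for $i\geq1$.

\clm{C}{Some optimal solution is contained in~$W$.}

\noindent
Take an optimal solution~$S$ with $|S\setminus W|$ minimum, and suppose that it has a vertex outside~$W$. This vertex lies in a third-level part~$T$. Let $U=(Z\cap T)\setminus N^r[S\setminus T]$, and let $\pi$ be the profile of $S\cap T$ on $N(T)$. By Claims~A and~B, we have $|S\cap T|\leq2h-2$ and $U\in\mathcal U_T$. As $S\cap T$ $r$-dominates~$U$, the set $S_{T,U,\pi}$ exists and has size at most $|S\cap T|$.

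Replace $S\cap T$ by $S_{T,U,\pi}$. The vertices of $Z\cap T$ stay dominated by the definition of~$U$, and those of $Z\setminus T$ by Observation~\ref{obs:profile}. We obtain an optimal solution with fewer vertices outside~$W$. This contradiction proves Claim~C.

\medskip
By Claim~C, the following rule is safe.
\begin{quote}
{\bf Candidate rule.} Replace $Y$ by~$W$.
\end{quote}
For $i\geq1$, let $B_i=N(R_i)\cup(W\cap R_i)$. By Observation~\ref{obs:profile}, two vertices of~$R_i$ with the same profile on~$B_i$ are $r$-dominated by the same vertices of~$W$. Hence the next rule is also safe.
\begin{quote}
{\bf Profile rule.} If two vertices of $Z\cap R_i$ have the same profile on~$B_i$, then remove one of them from~$Z$.
\end{quote}
When this rule no longer applies, Lemma~\ref{lem:profiles} gives $|Z\cap R_i|\leq\poly(r)$ for $i\geq1$. Apply Lemma~\ref{lem:shrink} with $I=R_0\cup W\cup Z$, and output $(G',W,Z,k,r)$. This instance is equivalent to the input and has the required size, and every step takes polynomial time.\qed
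\end{proof}

For the packing problem, one round of splitting is enough.

\begin{theorem}\label{thm:pack}
On $K_h$-minor-free graphs, \BP\ has a kernel with $\poly(r)\cdot k$ vertices. Unless the algorithm solves the instance, it outputs an instance on an induced subgraph, with the same $k$ and~$r$.
\end{theorem}

\begin{proof}
Normalize the instance, compute the decomposition of Lemma~\ref{lem:protr}, and apply Lemma~\ref{lem:split} once to each~$R_i$ with $i\geq1$. Let $X^*$ be the union of~$R_0$ and the sets~$X$ produced, and let $P$ be a part. By Observation~\ref{obs:simple}(i), at most $h-1$ vertices of~$D$ $r$-dominate $Z\cap P$. None of them $r$-dominates two vertices of a solution, so every solution has at most $h-1$ vertices in~$P$.

For each part~$P$ and each profile on $N(P)$ of a solution contained in~$P$, mark a largest solution contained in~$P$ with this profile. Let $W$ consist of $Z\cap X^*$ and the marked vertices. It can be computed by exhaustive search, and $|W\cap R_i|\leq\poly(r)$ for $i\geq1$ by Lemma~\ref{lem:profiles}.

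Given an optimal solution~$S$, we treat the parts one at a time and replace $S\cap P$ by the marked solution with the same profile. By Observation~\ref{obs:profile}, the new vertices are at distance more than~$2r$ from $S\setminus P$. So we end with an optimal solution inside~$W$. Apply Lemma~\ref{lem:shrink} with $I=R_0\cup W$, and output $(G',W,k,r)$.\qed
\end{proof}

We return to the problems without the sets $Y$ and~$Z$.

\begin{theorem}\label{thm:plain}
The following statements hold for every fixed $h\geq5$.
\begin{enumerate}[(i)]
\item \Scat\ has a kernel with $\poly(r)\cdot k$ vertices on planar graphs and on $K_h$-minor-free graphs.
\item \Center\ has a kernel with $\poly(r)\cdot k$ vertices on planar graphs.
\item \Center\ has a kernel of size $(k+r)^{O(1)}$ on $K_h$-minor-free graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
For a graph~$F$ and $Z\subseteq V(F)$, obtain $F^Z$ from $F[N_F^r[Z]]$ by attaching a pendant path of length~$r$ to each $z\in Z$. Let $z^+$ be the other end of this path. The construction preserves planarity and $K_h$-minor-freeness, as does subdividing edges. It retains all paths of length at most~$r$ with an end in~$Z$, and all paths of length at most~$2r$ with both ends in~$Z$. Every vertex of~$F^Z$ is within distance~$r$ of~$Z$.

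(i) Reduce to \BP\ and apply Theorem~\ref{thm:pack} to get $(F,Z,k,r)$. If $S$ is a solution, then the vertices~$z^+$ with $z\in S$ are at pairwise distance more than~$4r$ in~$F^Z$. Conversely, if vertices of~$F^Z$ are at pairwise distance more than~$4r$, then moving each to a nearest vertex of~$Z$ gives a solution of the same size. We output $(F^Z,k,4r)$.

(ii) Follow the proof of Theorem~\ref{thm:cover} up to Claim~B, with $h=5$ and $Y=V(G)$. Let $Z^\circ$ be the union of $Z\cap X^*$ and the sets~$U^\circ$ of Lemma~\ref{lem:coreset}, over all third-level parts~$T$ and all $U\in\mathcal U_T$. Then $|Z^\circ\cap R_i|\leq\poly(r)$ for $i\geq1$.

Let $S$ be a smallest set that $r$-dominates~$Z^\circ$, and let $T$ be a third-level part. By Claims~A and~B, $|S\cap T|\leq8$ and the set $U=(Z\cap T)\setminus N^r[S\setminus T]$ belongs to~$\mathcal U_T$. Now $S\cap T$ must $r$-dominate~$U^\circ$, and therefore it $r$-dominates~$U$. Hence $S$ $r$-dominates all of~$Z$, and it is safe to replace $Z$ by~$Z^\circ$.

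Let $I$ consist of $R_0\cup Z^\circ$ and, for each $i\geq1$, one vertex of~$R_i$ for every profile on $N(R_i)\cup(Z^\circ\cap R_i)$ that occurs in~$R_i$. Every vertex $r$-dominates the same subset of~$Z^\circ$ as some vertex of~$I$, so some optimal solution lies in~$I$. Let $F$ be the subgraph given by Lemma~\ref{lem:shrink}. This solution remains valid in~$F$, and every solution in~$F$ is one in~$G$. So the input is a yes-instance if and only if at most $k$ vertices $r$-dominate~$Z^\circ$ in~$F$.

A minimal set that $r$-dominates~$Z^\circ$ in~$F$ also $2r$-dominates~$F^{Z^\circ}$. Conversely, take a set that $2r$-dominates~$F^{Z^\circ}$, and move each of its vertices on a pendant path to the base of that path. Since every~$z^+$ was dominated, the resulting set $r$-dominates~$Z^\circ$ in~$F$. We output $(F^{Z^\circ},k,2r)$.

(iii) \BC\ is in {\sf NP}, and \textsc{Dominating Set} is {\sf NP}-complete on planar graphs~\cite{GJ}, which are $K_h$-minor-free. Apply Theorem~\ref{thm:cover}, followed by a polynomial-time reduction from the former problem to the latter.\qed
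\end{proof}

Marx and Pilipczuk~\cite{MP} solve \BC\ and \Scat\ on $n$-vertex planar graphs in time $n^{O(\sqrt k)}$, for arbitrary~$r$. Running their algorithms on our kernels gives the following.

\begin{corollary}
On planar graphs, \Center\ and \Scat\ can be solved in time $(k+r)^{O(\sqrt k)}+n^{O(1)}$.
\end{corollary}

\section{The Lower Bound}

For fixed~$r$, a yes-instance of \Center\ of bounded degree has $O(k)$ vertices. The situation changes when $r$ is part of the parameter.

\begin{theorem}\label{thm:lower}
Assume that ${\sf NP}\not\subseteq{\sf coNP}/\poly$. Then \Center\ parameterized by $k+r$ has no polynomial compression on subcubic graphs. On a class closed under topological minors, it has a polynomial compression if and only if the class excludes some graph as a minor.
\end{theorem}

\begin{proof}
Under this assumption, \textsc{Set Cover} parameterized by the size~$N$ of the universe has no polynomial compression~\cite{DLS}. Take an instance with a family~$\mathcal F$ of distinct sets and a budget $k\leq N$, in which every element lies in some set. Put $\ell=\lceil\log_2(|\mathcal F|+N)\rceil\leq N+1$ and $r=4\ell+2$.

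Create a complete binary tree~$T_x$ of depth~$\ell$ with root~$x$, for each element~$x$, for each set $x\in\mathcal F$, and for one further symbol $x=g$. Using each leaf at most once, add the following.
\begin{itemize}
\item Whenever $e\in F\in\mathcal F$, join a leaf of~$T_F$ to a leaf of~$T_e$ by a path of length $\ell+1$, called a \emph{link} of~$F$.
\item Join each root $F\in\mathcal F$ to a leaf of~$T_g$ by an edge.
\item Attach to each element root~$e$ a pendant path of length $\ell+1$ ending in~$e^+$, and attach to~$g$ a pendant path of length~$r$.
\end{itemize}
The graph is subcubic and has polynomial size. We claim that it is $r$-dominated by at most $k+1$ vertices exactly when there is a cover with at most $k$ sets.

The root~$g$ $r$-dominates its own tree and pendant path, all trees~$T_F$ and all links. A root~$F$ $r$-dominates~$T_e$ and the pendant path at~$e$ for every $e\in F$. So a cover, together with~$g$, $r$-dominates the graph.

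Conversely, the ball $N^r[e^+]$ is contained in the union of~$T_e$, the pendant path at~$e$, the trees~$T_F$ with $e\in F$, and the interiors of the links of these sets~$F$. Hence, for any vertex~$v$, the elements~$e$ with $\dist(v,e^+)\leq r$ all lie in one set of~$\mathcal F$. Every $r$-dominating set contains~$g$ or another vertex of the pendant path at~$g$, and this vertex dominates no~$e^+$. The other vertices give a cover with at most $k$ sets. As $k+1+r=O(N)$, the first statement follows.

A class that contains all subcubic graphs excludes no minor and, by the first statement, admits no polynomial compression. Any other class closed under topological minors excludes some subcubic graph as a topological minor, and hence as a minor. Then Theorem~\ref{thm:cover} applies.\qed
\end{proof}

\section{Conclusions}

We showed that \Center\ and \Scat\ have kernels polynomial in both $k$ and~$r$ on planar graphs and on $K_h$-minor-free graphs. The marking method of Dabrowski et al.~\cite{DGHPT} thus extends to boundaries of non-constant size, provided that optimal solutions give rise to few boundary conditions.

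Our work leaves some questions. We did not optimize the exponent of~$r$, and the three rounds of splitting make it large; the right exponent is unknown even for planar graphs. For \Center\ on $K_h$-minor-free graphs, our kernel is linear in~$k$ only when the sets $Y$ and~$Z$ are retained, and we do not know whether they can be removed without a loss. Finally, we would like to know whether edge-weighted minor-free graphs admit a similar reduction, to $\poly(1/\varepsilon)\cdot k$ candidate centres and clients, when the radius may grow by a factor of $1+\varepsilon$.

\end{document}
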